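\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\RV}{\mathcal{RV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\est}{\tilde\beta_{\vfi,k}}

\newtheorem{theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\begin{frontmatter}
\title{Optimal rates for Functional Extreme-PLS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Functional Extreme-PLS estimates the index $\beta$ of the inverse model $X=g(Y)\beta+\eps$ by a weighted mean of the discretized curves attached to the $k$ largest values of a heavy-tailed response. The exact rate of this estimator is determined, uniformly in $k$ and for every regularly varying weight. It is faster than the rate of Girard and Pakzad and holds under weaker assumptions. For an $\alpha$-H\"older index and $n$ curves recorded at $N$ points, the minimax rate is shown to be $g(U(n))^{-1}\vee N^{-\alpha}$, where $U$ is the tail quantile function of the response. It is reached by weights that the existing theory excludes. For fully observed curves, the minimax risk is computed exactly at every sample size. Limit distributions and matching non-asymptotic minimax bounds are then obtained when the bias and the scale of the noise vary with the response. Finally, optimal rates are given for dependent data and for a noise with an unconditional moment only.
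\end{abstract}
\end{frontmatter}

\section{Introduction}

A regression on a high-dimensional covariate is often preceded by a projection onto a few directions. Partial Least Squares (PLS), due to \citet{Wold1975} and carried over to curves by \citet{Preda2005}, selects them by their covariance with the response. Sliced Inverse Regression \citep{Li1991} reads them from the conditional mean of the covariate given the response, see also \citet{Cook2007}. When only the large values of the response matter, these methods have to be localized in the tail. This was undertaken by \citet{Gardes2018} and \citet{Aghbalou2024}; a recent account is given by \citet{Engelke2026}.

The Extreme-PLS method of \citet{Bousebata2023} belongs to this family. It is analyzed under the inverse single-index model $X=g(Y)\beta+\eps$, where $Y$ has tail index $\gamma$, the link $g$ is regularly varying with index $\kappa$, and the noise has a moment of order $q$ but may be biased and depend on $Y$. \citet{Arbel2024} add shrinkage and point out that the exact rate of the original estimator is not available. \citet{GP2025} allow for mixing and missing data in finite dimension. The closest work is \citet{GP2024}, which introduces Functional Extreme-PLS (FEPLS). There, the curves are recorded at $N$ points, the $k$ largest responses are weighted by a regularly varying function of index $\tau$, and $\beta$ is $\alpha$-H\"older. With $U$ the tail quantile function of $Y$, their Theorem~1 bounds the estimation error by
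\begin{equation}\label{eq:GP}
O_\p(\delta_{n,k}\vee N^{-\alpha}),\quad \delta_{n,k}:=\frac{(n/k)^{1/q}}{g(U(n/k))},\qquad\text{provided}\quad 0<2(\kappa+\tau)\gamma<1,\quad q\kappa\gamma>1 .
\end{equation}
That theorem also requires $q>2$, $\gamma<1$, a H\"older noise, a regularly varying density, a smooth link and weight, and a second-order condition which limits the growth of $k\to+\infty$. The term $\delta_{n,k}$ appears in the bound of \citet{GP2025} as well. No minimax lower bound seems to be known for this model.

The question of the optimal rate is settled below. Using only first-order regular variation and a weaker noise condition, Theorem~\ref{th:main} gives the exact rate of FEPLS for all $\tau\in\R$, $\gamma>0$ and $q>1$, simultaneously in $k$. The factor $(n/k)^{1/q}$ and both constraints in \eqref{eq:GP} disappear. For $\tau>1/\gamma$ the rate improves further, to
\[
g(U(n))^{-1}\vee N^{-\alpha},
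\]
whatever $k$ is. Theorem~\ref{th:minimax} shows that no estimator does better. It also gives the minimax risk itself, exactly for fully observed curves and asymptotically on fine grids. Theorems~\ref{th:limit} and~\ref{th:general} provide limit distributions and minimax bounds when the noise grows with the response. They cover the simulation design of \citet{GP2024}, to which \eqref{eq:GP} does not apply.

The gain comes from a simple observation. The signal part of the estimator is exactly collinear with $\beta$, so its length has to be bounded from below but need not concentrate. The proofs therefore condition on all the responses, which makes the concomitants independent \citep{Bhattacharya1974}. Several other tools are borrowed. The non-Gaussian limits are series of the type of \citet{LePage1981}, and the Wasserstein distance is used as in \citet{Bickel1981}. The lower bounds on rates follow Le Cam's two-point method \citep[Chapter~2]{Tsybakov2009}, with a rare atom as in \citet{Devroye2016}. The upper bound of Theorem~\ref{th:general} uses the selection rule of \citet{Nemirovsky1983} in the form given by \citet{Hsu2016}.

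The assumptions are collected in Section~\ref{sec-theo} and the results in Section~\ref{sec-inf}. Two examples are worked out in Section~\ref{sec-ex}. The proofs are in \ref{sec-proofs}.

\section{Theoretical framework}\label{sec-theo}

Write $H=L^2([0,1])$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The real response $Y$ has distribution function $F=1-\bar F$ and tail quantile function $U(t):=\inf\{y:F(y)\ge1-1/t\}$, $t>1$. The covariate follows the model
\begin{equation}\label{eq:model}
X=g(Y)\beta+\eps,\qquad \beta\in H,\quad\|\beta\|=1,
\end{equation}
where the link $g:\R\to\R^+$ is unknown. A test function $\vfi:\R\to\R^+$ is chosen by the statistician. The notation $h\in\RV_a$ means that $h$ is measurable, ultimately positive, and satisfies $h(tx)/h(t)\to x^a$ as $t\to+\infty$ for all $x>0$. The only tail assumption is
\begin{equation}\label{hyp:rv}
U\in\RV_\gamma,\quad g\in\RV_\kappa,\quad\vfi\in\RV_\tau,\qquad\gamma>0,\quad\kappa>0,\quad\tau\in\R .
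\end{equation}
In particular, $F$ may have atoms. Fix $y_0>0$ such that the regularly varying functions of the response under consideration are bounded away from $0$ and $+\infty$ on compact subsets of $[y_0,+\infty)$. Such a $y_0$ always exists \citep[Corollary~1.4.2]{BGT}. Fix also $p\in(0,\bar F(y_0))$.

The curves are recorded at points $t_j\in I_j$, $1\le j\le N$, where the intervals $I_j$ partition $[0,1]$ and have length at most $c_0/N$. The size $N=N_n$ is deterministic, and \eqref{eq:model} is understood to hold at each $t_j$. Set $R_Nh:=\sum_{j=1}^Nh(t_j)1_{I_j}$. It is assumed that, for some $\alpha\in(0,1]$ and $L>0$,
\begin{equation}\label{hyp:holder}
|\beta(t)-\beta(t')|\le L|t-t'|^\alpha,\qquad t,t'\in[0,1].
\end{equation}
Fully observed curves are encoded by $N=\infty$. In that case $R_N$ is the identity, $N^{-\alpha}=0$ and \eqref{hyp:holder} is dropped.

The condition on the noise is that, for some $q>1$ and $\sigma>0$ not depending on $N$,
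\begin{equation}\label{hyp:noise}
\E\big(\|R_N\eps\|^q\mid Y\big)\le\sigma^q\quad\text{a.s. on }\{Y\ge y_0\}.
\end{equation}
No path regularity is involved. For instance, \eqref{hyp:noise} holds with $q=2$ if $\E(\eps(t_j)^2\mid Y)\le\sigma^2$ for all $j$, so that measurement errors are allowed.

Let $(X_i,Y_i)_{1\le i\le n}$ be an i.i.d. sample from \eqref{eq:model}, with noises $\eps_i$. Let $Y_{(1)}\ge\dots\ge Y_{(n)}$ be the ordered responses, ties being broken by the index, and let $X_{(i)}$ and $\eps_{(i)}$ be their concomitants. In place of \eqref{hyp:noise}, \citet{GP2024} assume that, for some $q>2$ and some H\"older norm $\|\cdot\|_{0,\alpha_e}$ dominating the supremum norm,
\begin{equation}\label{hyp:GPnoise}
\limsup_{n\to+\infty}\ \sup_{y\ge0}\ \E\big(\|\eps_1\|_{0,\alpha_e}^q\mid Y_{(k_n)}=y\big)<+\infty .
\end{equation}
This is the stronger of the two conditions:

\begin{Prop}\label{prop:noise}
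If $F$ is continuous and \eqref{hyp:GPnoise} holds, then $\E(\|\eps\|^q_{0,\alpha_e}\mid Y)$ is a.s. bounded by a constant on $\{Y\ge0\}$. In particular, \eqref{hyp:noise} holds.
\end{Prop}

\noindent Hence every situation covered by \citet[Theorem~1]{GP2024} satisfies \eqref{eq:model}--\eqref{hyp:noise}.

\section{Inference and optimality}\label{sec-inf}

Write $\tilde X_i:=R_NX_i$ and agree that $u/\|u\|$ is a fixed unit vector when $u=0$. The FEPLS estimator is
\[
\est:=\frac{\sum_{i=1}^n\tilde X_i\,\vfi(Y_i)1_{\{Y_i\ge Y_{(k)}\}}}{\big\|\sum_{i=1}^n\tilde X_i\,\vfi(Y_i)1_{\{Y_i\ge Y_{(k)}\}}\big\|}.
\]
Its accuracy is described by the deterministic quantities
\[
S_h(k):=\sum_{i=1}^kh(U(n/i)),\qquad r_{n,k}:=\frac{S_\vfi(k)}{S_{\vfi g}(k)},\qquad a_n:=\frac1{g(U(n))},\qquad 1\le k\le pn .
\]
The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds for large $n$, with constants independent of $n$, $k$ and $N$. The conjugate exponent of $q$ is $q':=q/(q-1)$.

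\subsection{Exact rate and minimax risk under the inverse single-index model}

\begin{theorem}\label{th:main}
Assume \eqref{eq:model}--\eqref{hyp:noise}.
\begin{enumerate}
\item[\rm(i)] As $n\to+\infty$,
\[
\max_{1\le k\le pn}\ \frac{\|\est-\beta\|}{r_{n,k}\vee N^{-\alpha}}=O_\p(1).
\]
\item[\rm(ii)] For $1\le k\le pn$, one always has $a_n\lesssim r_{n,k}\lesssim1/g(U(n/k))$. More precisely,
\[
r_{n,k}\asymp\begin{cases}
1/g(U(n/k))&\text{if }\tau<1/\gamma-\kappa,\\[2pt]
a_n\,k\,\vfi(U(n/k))/\vfi(U(n))&\text{if }1/\gamma-\kappa<\tau<1/\gamma,\\[2pt]
a_n&\text{if }\tau>1/\gamma .
\end{cases}
\]
If $\tau\le1/\gamma$ and $k\to+\infty$, then $r_{n,k}/a_n\to+\infty$.
\item[\rm(iii)] The rate is exact for every $\vfi$ and $k$: if $N=\infty$ and $\eps=\sigma e$ for a unit vector $e\perp\beta$, then $\max_{1\le k\le pn}r_{n,k}/\|\est-\beta\|=O_\p(1)$.
\end{enumerate}
\end{theorem}

\begin{Remark}[Rate of convergence]
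Part (ii) gives $r_{n,k}\lesssim(k/n)^{1/q}\delta_{n,k}$, so the statistical term of \eqref{eq:GP} is improved whenever that bound applies. Take for instance $U(t)\sim t^{1/3}$, $g(y)=y$, $q=4$ and $k\sim\sqrt n$. Then $\delta_{n,k}\asymp n^{-1/24}$, whereas $r_{n,k}\asymp n^{-1/6}$ for the weights allowed in \eqref{eq:GP} and $r_{n,k}\asymp n^{-1/3}$ for $\tau>3$.
\end{Remark}

\begin{Remark}[Selection of the threshold]
Since (i) is uniform in $k$, it applies to any data-driven $\hat k\le pn$. For $\tau>1/\gamma$, the error is $O_\p(a_n\vee N^{-\alpha})$ however $\hat k$ is chosen. This includes the covariance-based rule of \citet{GP2024} as soon as $\bar F(y_0)>1/5$.
\end{Remark}

The next result compares FEPLS with all other procedures. A \emph{configuration} consists of an index $\beta$ and a conditional distribution of $\eps$ given $Y$. For fixed $F$ and $g$, let $\cP_N$ be the set of configurations satisfying \eqref{hyp:holder} and \eqref{hyp:noise}. An estimator $T$ is any measurable function of $(\tilde X_i,Y_i)_{i\le n}$ with values in the unit sphere of $H$. It may use the knowledge of $F$, $g$ and the class. For unit vectors $u$ and $v$, let $d(u,v):=(1-\langle u,v\rangle^2)^{1/2}$ be the sine of the angle between the lines they span. Define
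\[
\mathcal R_{n,N}:=\inf_T\sup_{\cP_N}\E\big(d(T,\beta)^q\big),\qquad
\theta(y):=\begin{cases}1\wedge(\sigma/g(y))&\text{if }y\ge y_0,\\1&\text{if }y<y_0.\end{cases}
\]

\begin{theorem}\label{th:minimax}
Assume \eqref{eq:model} and \eqref{hyp:rv}.
\begin{enumerate}
\item[\rm(i)] There is $c>0$ such that, for all large $n$ and all $N\le\infty$,
\[
\inf_T\sup_{\cP_N}\p\big(\|T-\beta\|\ge c\,(a_n\vee N^{-\alpha})\big)\ge1/8 .
\]
\item[\rm(ii)] For every $n\ge1$,
\[
\mathcal R_{n,\infty}=\E\Big(\min_{1\le i\le n}\theta(Y_i)^q\Big).
\]
The infimum is attained by $X_i/\|X_i\|$, where $i$ minimizes $\theta(Y_i)$.
\item[\rm(iii)] If $N^{-\alpha}=o(a_n)$, then, with $\Gamma(\cdot)$ the Gamma function,
\[
\mathcal R_{n,N}\sim\Gamma(1+q\kappa\gamma)\,(\sigma a_n)^q ,
\]
and the maximal risk of $\tilde X_{(1)}/\|\tilde X_{(1)}\|$ has the same equivalent.
\end{enumerate}
\end{theorem}

\begin{Remark}[On the test function $\vfi$]
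FEPLS is thus rate-optimal when $k$ is bounded or $\tau>1/\gamma$. For fully observed curves and $k\to+\infty$, it is rate-optimal only if $\tau>1/\gamma$, so none of the estimators covered by \eqref{eq:GP} is. If $F$ is continuous and $g$ is non-decreasing, FEPLS with $k=1$ attains the exact risk in (ii) without using $F$, $g$, $\sigma$ or $q$. A single curve suffices because \eqref{hyp:noise} allows a bias as large as the fluctuations, and averaging does not reduce a bias.
\end{Remark}

\begin{Remark}[The lower bound holds for a smooth noise]
Suppose that $g$ is bounded on $(-\infty,y_0]$. The noises used to prove (i) are then bounded in Lipschitz norm, uniformly in $n$. They satisfy \eqref{hyp:GPnoise} for every $q$, so $a_n\vee N^{-\alpha}$ is also the minimax rate under the assumptions of \citet{GP2024}.
\end{Remark}

\subsection{A noise depending on the level of the response}

Averaging becomes useful once the bias and the scale of the noise are bounded separately. Let $\mu_N(y):=\E(R_N\eps\mid Y=y)$ and replace \eqref{hyp:noise} by
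\begin{equation}\label{hyp:bs}
\|\mu_N(Y)\|\le b(Y),\qquad\E\big(\|R_N\eps-\mu_N(Y)\|^q\mid Y\big)\le s(Y)^q\qquad\text{a.s. on }\{Y\ge y_0\},
\end{equation}
where now $q\in(1,2]$. The corresponding bias and fluctuation terms are
\[
B_{n,k}:=\frac{S_{\vfi b}(k)}{S_{\vfi g}(k)},\qquad V_{n,k}:=\frac{S_{(\vfi s)^q}(k)^{1/q}}{S_{\vfi g}(k)} .
\]
A limit distribution requires the noise to stabilize in the tail. Let $Q_{N,y}$ be the distribution of $(R_N\eps-\mu_N(y))/s(y)$ given $Y=y$, and let $\mathcal W_2$ be the quadratic Wasserstein distance on $H$. The condition is that, as $y$ and $n$ tend jointly to infinity,
\begin{equation}\label{hyp:stab}
\mu_N(y)/b(y)\to\mu\in H,\qquad\mathcal W_2(Q_{N,y},Q)\to0,
\end{equation}
for some centered distribution $Q$ with a finite second moment.

Consider three independent objects: the arrival times $\Gamma_1<\Gamma_2<\cdots$ of a unit-rate Poisson process, an i.i.d. sequence $(\xi_i)$ with distribution $Q$, and a centered Gaussian element $G$ of $H$ with the covariance of $Q$. With $\zeta$ the Riemann zeta function, set
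\[
W_x:=\begin{cases}1&\text{if }x\le1,\\ \zeta(x)^{-1}\sum_{i\ge1}\Gamma_i^{-x}&\text{if }x>1,\end{cases}
\qquad
Z_x:=\begin{cases}G&\text{if }x\le1/2,\\ \zeta(2x)^{-1/2}\sum_{i\ge1}\Gamma_i^{-x}\xi_i&\text{if }x>1/2.\end{cases}
\]
Finally, let $\Pi$ be the orthogonal projection onto $\beta^\perp$.

\begin{theorem}\label{th:limit}
Assume \eqref{eq:model}--\eqref{hyp:holder} and \eqref{hyp:bs}, with $b\in\RV_{\kappa_b}$ and $s\in\RV_{\kappa_s}$ for some $\kappa_b,\kappa_s\in\R$. The case $b\equiv0$ is allowed, the terms involving $b$ or $\mu$ being then omitted.
\begin{enumerate}
\item[\rm(i)] For every deterministic sequence $1\le k\le pn$, $\ \|\est-\beta\|=O_\p(B_{n,k}+V_{n,k}+N^{-\alpha})$.
\item[\rm(ii)] Let moreover $q=2$, $k\to+\infty$, $k/n\to0$, and let \eqref{hyp:stab} hold. Suppose that $B_{n,k}+V_{n,k}\to0$, $N^{-\alpha}=o(B_{n,k}+V_{n,k})$ and $B_{n,k}/(B_{n,k}+V_{n,k})\to\lambda\in[0,1]$. Then, in $H$,
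\[
\frac{\est-\beta}{B_{n,k}+V_{n,k}}\ \xrightarrow{\ d\ }\ \frac{\lambda\,W_{(\tau+\kappa_b)\gamma}\,\Pi\mu+(1-\lambda)\,\Pi Z_{(\tau+\kappa_s)\gamma}}{W_{(\tau+\kappa)\gamma}} .
\]
\end{enumerate}
\end{theorem}

The minimax problem under \eqref{hyp:bs} can be solved without any regular variation. Let $\cP_N(b,s)$ be the set of configurations satisfying \eqref{hyp:holder} and \eqref{hyp:bs}. For $\delta>0$, and with the convention $1/0=+\infty$, put
\[
\omega_\delta(y):=\min\Big\{1,\Big(\frac{\delta g(y)}{s(y)}\Big)^{q'}\Big\}\,1_{\{y\ge y_0,\ b(y)<\delta g(y)\}},\qquad\Lambda(\delta):=\E\big(\omega_\delta(Y)\big).
\]
The next theorem identifies $n\Lambda(\delta)$ as the effective sample size at accuracy $\delta$.

\begin{theorem}\label{th:general}
Assume \eqref{eq:model} with an arbitrary distribution $F$. Let $g,b,s:\R\to\R^+$ be measurable, with $g>0$ on $[y_0,+\infty)$, and let $n\ge1$.
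\begin{enumerate}
\item[\rm(i)] For $0<\delta\le1\wedge(L/2)$,
\[
\inf_T\sup_{\cP_N(b,s)}\p\big(\|T-\beta\|>\delta/3\big)\ge\tfrac12\big(1-\Lambda(\delta)\big)^n .
\]
\item[\rm(ii)] For $N<\infty$ and $c_L:=\frac14\min\{1,L/(4\pi)\}$,
\[
\inf_T\sup_{\cP_N(b,s)}\p\big(\|T-\beta\|\ge c_LN^{-\alpha}\big)\ge\tfrac12 .
\]
\item[\rm(iii)] For every $\delta>0$,
\[
\inf_T\sup_{\cP_N(b,s)}\p\big(\|T-\beta\|>288\,\delta+6L(c_0/N)^\alpha\big)\le\sqrt2\,\big(1-\Lambda(\delta)/4\big)^n .
\]
\end{enumerate}
\end{theorem}

Under regular variation, the optimal rate is reached within the FEPLS family.

\begin{cor}\label{cor:fepls}
Let $U$, $g$, $b$ and $s$ be as in Theorem~\ref{th:limit}, with $\kappa_b<\kappa$ or $b\equiv0$. The minimax rate in probability over $\cP_N(b,s)$ is $\rho_n\vee N^{-\alpha}$, where
\[
\rho_n:=\min_{1\le k\le pn}\Big\{(b/g)(U(n/k))+S_{(g/s)^{q'}}(k)^{-1/q'}\Big\}.
\]
It is attained by $\est$ with $\vfi=g^{q'-1}/s^{q'}$ and a minimizing $k$.
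\end{cor}

\noindent For a conditionally centered noise with bounded variance, for instance, $\rho_n\asymp n^{-1/2}$ if $2\kappa\gamma<1$ and $\rho_n\asymp a_n$ if $2\kappa\gamma>1$.

In contrast with Theorem~\ref{th:minimax}(iii), the tuning now depends on $b/g$ and $s/g$. Some such dependence cannot be avoided.

\begin{Prop}\label{prop:adapt}
Let $\bar F(y)=1/y$ and $g(y)=y$ for $y\ge y_0=1$, $q=2$ and $N=\infty$. The minimax rates over $\cP_\infty(1,0)$ and $\cP_\infty(0,g)$ are $n^{-1}$ and $n^{-1/2}$. Yet, for $n\ge2$, every estimator satisfies $\p(\|T-\beta\|>n^{-1/3}/3)\ge1/8$ at some configuration in the union of these classes.
\end{Prop}

\subsection{Dependent data and unconditional moments}

\citet{Bousebata2023}, \citet{Arbel2024} and \citet{GP2025} only assume an unconditional moment, which here reads
\begin{equation}\label{hyp:uncond}
\E\big(\|R_N\eps\|^q1_{\{Y\ge y_0\}}\big)\le\sigma^q\quad\text{for some }q>1 .
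\end{equation}
The weights with $\tau>1/\gamma$ remain optimal under this assumption, and they do not need independent observations.

\begin{Prop}\label{prop:dep}
Assume \eqref{eq:model}--\eqref{hyp:holder} with $\tau>1/\gamma$. Let the pairs $(X_i,Y_i)$ be distributed as $(X,Y)$, with any dependence such that
\begin{equation}\label{hyp:max}
\lim_{M\to+\infty}\limsup_{n\to+\infty}\p\big(Y_{(1)}<U(n)/M\big)=0 .
\end{equation}
Let $k$, possibly random, satisfy $\p(Y_{(k)}\ge y_0)\to1$.
\begin{enumerate}
\item[\rm(i)] Under \eqref{hyp:noise}, $\|\est-\beta\|=O_\p(a_n\vee N^{-\alpha})$.
\item[\rm(ii)] Under \eqref{hyp:uncond}, $\|\est-\beta\|=O_\p(n^{1/q}a_n\vee N^{-\alpha})$.
\item[\rm(iii)] Consider i.i.d. data and the class defined by \eqref{hyp:holder} and \eqref{hyp:uncond}. If $q\kappa\gamma>1$, the rate in {\rm(ii)} is minimax. If $q\kappa\gamma<1$, the index is not identifiable.
\end{enumerate}
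\end{Prop}

Condition \eqref{hyp:max} holds for every stationary sequence with extremal index $\vartheta>0$, since the probability then tends to $\exp(-\vartheta M^{1/\gamma})$. Part (iii) shows that the constraint $q\kappa\gamma>1$ of \eqref{eq:GP} belongs to assumption \eqref{hyp:uncond}. Even there, $\delta_{n,k}$ is not optimal: for power functions, it exceeds $n^{1/q}a_n$ by the factor $k^{\kappa\gamma-1/q}$. When $N=\infty$, all the upper bounds of this section hold in any separable Hilbert space, hence for the vector covariates of the three papers above. Missing data are not considered here.

\section{Illustration on two examples}\label{sec-ex}

Both examples are taken from \citet{GP2024} and are treated analytically. The response is Burr distributed, so that $U(t)\sim t^\gamma$. Moreover $g(y)=y^\kappa$, $\vfi(y)=y^\tau$, and $\xi$ is a fractional Brownian motion. It is assumed that $k\to+\infty$, $k/n\to0$ and that $N^{-\alpha}$ is negligible. Since $\E\|R_N\xi-\xi\|^2\to0$, condition \eqref{hyp:stab} holds in both cases. The constants below come from Lemma~\ref{lem:det}(b).

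\begin{Example}[Independent noise]
Let $\eps=m+\sigma\xi$ be independent of $Y$, with $m$ a Lipschitz function. Then $b$ and $s$ are constant. If $(\tau+\kappa)\gamma<1$, one has $V_{n,k}=o(B_{n,k})$ and Theorem~\ref{th:limit} gives
\[
(n/k)^{\kappa\gamma}\,(\est-\beta)\xrightarrow{\ \p\ }\frac{1-(\tau+\kappa)\gamma}{1-\tau\gamma}\,\Pi m .
\]
If $\tau\gamma>1$, it gives instead, with $\eps_1^*,\eps_2^*,\dots$ i.i.d. copies of $\eps$ independent of $(\Gamma_i)$,
\[
n^{\kappa\gamma}\,(\est-\beta)\xrightarrow{\ d\ }\sum_{i\ge1}\Gamma_i^{-\tau\gamma}\,\Pi\eps_i^*\Big/\sum_{i\ge1}\Gamma_i^{-(\tau+\kappa)\gamma}.
\]
\end{Example}

\begin{Example}[Noise proportional to the signal]
The simulations of \citet{GP2024} use $\eps=200+g(Y)\xi/10$ with $\xi$ independent of $Y$. By Proposition~\ref{prop:noise}, this noise does not satisfy \eqref{hyp:GPnoise}. It does satisfy \eqref{hyp:bs}, with $q=2$, $b=200$ and $s=g/10$. All the values of $\tau$ used there are such that $x:=(\tau+\kappa)\gamma<1/2$, and then
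\[
B_{n,k}\sim200\,\frac{1-x}{1-\tau\gamma}\Big(\frac kn\Big)^{\kappa\gamma},\qquad V_{n,k}\sim\frac{1-x}{10\sqrt{(1-2x)k}} .
\]
For $k$ proportional to $n^{2\kappa\gamma/(1+2\kappa\gamma)}$, FEPLS is therefore asymptotically Gaussian at the rate $n^{-\kappa\gamma/(1+2\kappa\gamma)}$. This rate is minimax by Corollary~\ref{cor:fepls}. For a given $k$, the variance is smallest at $\tau=-\kappa$.
\end{Example}

\appendix
\section{Technical results}\label{sec-proofs}

Elementary tools and the proof of Proposition~\ref{prop:noise} are given in \ref{sub:prelim}. Sums over the largest responses are studied in \ref{sub:emp}. The results on FEPLS are proved in \ref{sub:rates} and the minimax bounds in \ref{sub:minimax}. Throughout, $\Y:=\sigma(Y_1,\dots,Y_n)$. For i.i.d. data, the $\eps_{(i)}$ are independent given $\Y$, and $\eps_{(i)}$ has the distribution of $\eps$ given $Y=Y_{(i)}$. The constant $C$ may change from line to line.

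\subsection{Preliminaries}\label{sub:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:noise}]
Fix one $n$ for which the supremum in \eqref{hyp:GPnoise} has a finite value $C$. Put $k=k_n$ and $Z:=\|\eps_1\|^q_{0,\alpha_e}$. Let $E$ be the event that $Y_1$ is the $k$-th largest response. Then $\p(E\mid X_1,Y_1)=w(Y_1)$, where $w:=\binom{n-1}{k-1}\bar F^{k-1}F^{n-k}$, and $w(Y_1)>0$ a.s. For any Borel set $A\subset[0,+\infty)$,
\[
\E\big(Zw(Y_1)1_A(Y_1)\big)=\E\big(Z1_E1_A(Y_{(k)})\big)\le C\,\p(Y_{(k)}\in A)=Cn\,\E\big(w(Y_1)1_A(Y_1)\big).
\]
Thus $\E(Z\mid Y_1)\le Cn$ a.s. on $\{Y_1\ge0\}$, and $n$ is fixed. Finally, $\|R_N\eps\|\le\|\eps\|_{0,\alpha_e}$.
\end{proof}

\begin{lem}\label{lem:norm}
For all $u\in H$, $\ \|u/\|u\|-\beta\|\le2\|u-\beta\|$ and $d(u/\|u\|,\beta)\le\|u-\beta\|$. Moreover, if $w_i\ge0$ and $\sum_iw_ig(Y_i)>0$, then
\begin{equation}\label{eq:basic}
\bigg\|\frac{\sum_iw_i\tilde X_i}{\sum_iw_ig(Y_i)}-\beta\bigg\|\le L\Big(\frac{c_0}N\Big)^\alpha+\frac{\|\sum_iw_iR_N\eps_i\|}{\sum_iw_ig(Y_i)} .
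\end{equation}
\end{lem}
\begin{proof}
The case $u=0$ is trivial. Otherwise $\|u/\|u\|-u\|=|1-\|u\||\le\|u-\beta\|$, and $d(u/\|u\|,\beta)$ is the distance from $\beta$ to the line $\R u$. For \eqref{eq:basic}, use $\tilde X_i=g(Y_i)R_N\beta+R_N\eps_i$ and $|R_N\beta-\beta|\le L(c_0/N)^\alpha$.
\end{proof}

For independent centered $D_i\in H$ and $q\in(1,2]$, symmetrization and Jensen's inequality give the classical bound
\begin{equation}\label{eq:type}
\E\Big\|\sum_iD_i\Big\|^q\le2^q\,\E\Big(\sum_i\|D_i\|^2\Big)^{q/2}\le2^q\sum_i\E\|D_i\|^q .
\end{equation}

Put $U_0(t):=U(t)\vee y_0$ for $t>1$, $U_0(t):=y_0$ for $0<t\le1$, and $u_i:=U_0(n/i)$. Then $u_i=U(n/i)$ for $i\le pn$, and the definition $S_h(k)=\sum_{i\le k}h(u_i)$ extends to all $k\le n$. In the rest of the appendix, $h\in\RV_a$ is bounded away from $0$ and $+\infty$ on compact subsets of $[y_0,+\infty)$. Since $h\circ U_0\in\RV_{a\gamma}$, Potter's bounds \citep[Theorem~1.5.6]{BGT} state that, for all $\eta,t_0>0$, there is $C$ such that
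\begin{equation}\label{eq:potter}
C^{-1}(t/t')^{a\gamma-\eta}\le\frac{h(U_0(t))}{h(U_0(t'))}\le C\,(t/t')^{a\gamma+\eta},\qquad t\ge t'\ge t_0 .
\end{equation}

\begin{lem}\label{lem:det}
The following hold for $1\le k,k'\le n$.
\begin{enumerate}
\item[\rm(a)] $kh(u_k)\lesssim S_h(k)$, and $S_h(k')\asymp S_h(k)$ if $k'\asymp k$.
\item[\rm(b)] If $a\gamma<1$, then $S_h(k)\asymp kh(u_k)$. If also $k\to+\infty$ and $k/n\to0$, then $S_h(k)\sim kh(u_k)/(1-a\gamma)$.
\item[\rm(c)] If $a\gamma>1$, then $S_h(k)\asymp h(u_1)$ and, for each $M\ge1$, $\ n\,\E\big(h(Y)1_{\{y_0\le Y\le MU(n)\}}\big)\lesssim h(u_1)$.
\item[\rm(d)] If $a\gamma\le1$ and $k\to+\infty$, then $h(u_i)/S_h(k)\to0$ for each fixed $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:potter}, $h(u_i)\asymp h(u_k)$ when $i\asymp k$. Sum over $k/2\le i\le k$, and then over the indices between $k$ and $k'$.

(b) One has $S_h(k)/(kh(u_k))=\int_0^1h(u_{\lceil kv\rceil})/h(u_k)\,\mathrm dv$. By \eqref{eq:potter}, the integrand is at most $Cv^{-x}$ for some $x\in(0,1)$. It tends to $v^{-a\gamma}$ when $k\to+\infty$ and $k/n\to0$. Conclude with (a) and dominated convergence.

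(c) Let $x:=(1+a\gamma)/2>1$. The first claim follows from $h(u_i)\le Ch(u_1)i^{-x}$. For the second, $Y$ is distributed as $U(1/v)$ with $v$ uniform on $(0,1)$. For large $n$, the inequalities $y_0\le U(1/v)\le MU(n)$ force $v\ge c/n$ for some $c>0$ depending on $M$. They then give $h(U(1/v))\le Ch(u_1)(nv)^{-x}$, and it remains to integrate over $v\ge c/n$.

(d) For fixed $i$, $h(u_i)/h(u_1)\to i^{-a\gamma}$. This sequence is not summable, so $S_h(k)/h(u_1)\to+\infty$ by Fatou's lemma.
\end{proof}

\subsection{Empirical tail-moments}\label{sub:emp}

Let $K(k):=\#\{i:Y_i\ge Y_{(k)}\}$, which exceeds $k$ only in case of ties, and let $\hat S_h(k):=\sum_{i\le K(k)}h(Y_{(i)})$. The uniform order statistics are distributed as $(\Gamma_i/\Gamma_{n+1})_{i\le n}$. Statements about distributions may therefore be proved with
\begin{equation}\label{eq:renyi}
Y_{(i)}=U(\Gamma_{n+1}/\Gamma_i),\qquad1\le i\le n .
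\end{equation}
Almost surely $\Gamma_i/i\to1$, so that all the numbers $i\Gamma_{n+1}/(n\Gamma_i)$, $1\le i\le n<\infty$, lie in one random compact subset of $(0,+\infty)$.

\begin{lem}\label{lem:order}
For every $\eta>0$, there are events $\Omega_n\in\Y$ with $\liminf\p(\Omega_n)\ge1-\eta$ on which $Y_{(\lfloor pn\rfloor)}\ge y_0$ and, with deterministic constants,
\[
h(Y_{(i)})\asymp h(u_i)\ \text{ for } i\le K(\lfloor pn\rfloor),\qquad\hat S_h(k)\asymp S_h(k)\ \text{ for } k\le pn .
\]
\end{lem}
\begin{proof}
Let $\Omega_n$ be the event that $Y_{(\lfloor pn\rfloor)}\ge y_0$ and $M^{-1}\le(Y_{(i)}\vee y_0)/u_i\le M$ for all $i\le n$. The first requirement has probability tending to one because $\bar F(y_0)>p$. For $M$ large, the second has probability at least $1-\eta$, by \eqref{eq:renyi} and by \eqref{eq:potter} applied to the identity function. On $\Omega_n$, the uniform convergence theorem \citep[Theorem~1.5.2]{BGT} and the local bounds on $h$ give $h(Y_{(i)})\asymp h(u_i)$ whenever $Y_{(i)}\ge y_0$. Since $Y_{(K(k))}=Y_{(k)}$, one has $u_k/u_{K(k)}\le M^2$. The lower bound in \eqref{eq:potter} and $\gamma>0$ then yield $K(k)\lesssim k$. Hence $\hat S_h(k)\asymp S_h(K(k))\asymp S_h(k)$ by Lemma~\ref{lem:det}(a).
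\end{proof}

\begin{lem}\label{lem:weights}
Let $k\to+\infty$ with $k/n\to0$. Under \eqref{eq:renyi}, put $x_{n,i}(h):=h(Y_{(i)})/S_h(k)$ for $i\le K(k)$ and $x_{n,i}(h):=0$ for $i>K(k)$. Almost surely:
\begin{enumerate}
\item[\rm(a)] if $a\gamma\le1$, then $\sum_ix_{n,i}(h)\to1$ and $\max_ix_{n,i}(h)\to0$;
\item[\rm(b)] if $a\gamma>1$, then $(x_{n,i}(h))_i\to(\Gamma_i^{-a\gamma}/\zeta(a\gamma))_i$ in $\ell^1$.
\end{enumerate}
In both cases, $\sum_ix_{n,i}(h)\to W_{a\gamma}$.
\end{lem}
\begin{proof}
Fix a realization with $\Gamma_i/i\to1$. For $c>1$, $Y_{(\lceil ck\rceil)}/Y_{(k)}\to c^{-\gamma}<1$, so $K(k)/k\to1$. Put $v_{n,i}:=h(u_i)1_{\{i\le K(k)\}}/S_h(k)$. Lemma~\ref{lem:det}(a) gives $v_{n,i}\le C/i$, and therefore $\sum_iv_{n,i}\to1$. By the uniform convergence theorem applied to $h\circ U$,
\[
x_{n,i}(h)=v_{n,i}\big((i/\Gamma_i)^{a\gamma}+o(1)\big)\quad\text{uniformly in }i .
\]
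If $a\gamma\le1$, then $v_{n,i}\to0$ for each $i$ by Lemma~\ref{lem:det}(d). Together with $v_{n,i}\le C/i$ and $i/\Gamma_i\to1$, this proves (a). If $a\gamma>1$, then $h(u_i)/h(u_1)$ tends to $i^{-a\gamma}$ and is at most $Ci^{-(1+a\gamma)/2}$. Thus $(v_{n,i})_i\to(i^{-a\gamma}/\zeta(a\gamma))_i$ in $\ell^1$, which proves (b).
\end{proof}

\subsection{Rates and limit distributions}\label{sub:rates}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) By Jensen's inequality, one may assume $q\le2$. Work conditionally on $\Y$, on the event $\Omega_n$ of Lemma~\ref{lem:order}, with indices $i,j\le K(\lfloor pn\rfloor)$. Put $w_i:=\vfi(Y_{(i)})$, $A_j:=\sum_{i\le j}w_i$ and $e_i:=\|R_N\eps_{(i)}\|$. Lemmas~\ref{lem:det}(a) and~\ref{lem:order} give $w_i/A_i\le C/i$. For $x>0$, let $e_i':=e_i1_{\{e_i\le x\sigma i\}}$. By \eqref{hyp:noise},
\[
\p(\exists\, i:e_i\ne e_i'\mid\Y)\le\zeta(q)x^{-q},\qquad\E(e_i'\mid\Y)\le\sigma,\qquad\operatorname{Var}(e_i'\mid\Y)\le\sigma^2(xi)^{2-q}.
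\]
The inequality of \citet{Hajek1955} states that
\[
\p\Big(\max_j\frac1{A_j}\Big|\sum_{i\le j}D_i\Big|\ge t\Big)\le\frac1{t^2}\sum_i\frac{\operatorname{Var}(D_i)}{A_i^2}
\]
for independent centered real $D_i$ and a positive non-decreasing sequence $(A_j)$. Apply it with $D_i=w_i(e_i'-\E(e_i'\mid\Y))$ and $t=x\sigma$. The right-hand side is at most $C^2\zeta(q)x^{-q}$. Hence, with conditional probability at least $1-(1+C^2)\zeta(q)x^{-q}$, one has $\sum_{i\le j}w_ie_i\le(1+x)\sigma A_j$ for all $j$. Taking $j=K(k)$, Lemma~\ref{lem:norm} then gives
\[
\|\est-\beta\|\le2L(c_0/N)^\alpha+2(1+x)\sigma\,\hat S_\vfi(k)/\hat S_{\vfi g}(k)\quad\text{for all }k\le pn .
\]
The last ratio is of order $r_{n,k}$ on $\Omega_n$. Since $x$ and $\eta$ are arbitrary, (i) follows.

(ii) The number $1/r_{n,k}$ is a weighted mean of $g(u_1),\dots,g(u_k)$, and $g(u_k)\lesssim g(u_i)\lesssim g(u_1)$ for $i\le k$ by \eqref{eq:potter}. This gives the general bounds. The three regimes follow from Lemma~\ref{lem:det}(b) and (c), applied to $\vfi$ and $\vfi g$. If $\tau\gamma\le1$ and $k\to+\infty$, then \eqref{eq:potter} and Lemma~\ref{lem:det}(d) yield
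\[
\frac{a_n}{r_{n,k}}=\sum_{i\le k}\frac{\vfi(u_i)}{S_\vfi(k)}\,\frac{g(u_i)}{g(u_1)}\le C\sum_{i\le k}\frac{\vfi(u_i)}{S_\vfi(k)}\,i^{-\kappa\gamma/2}\longrightarrow0 .
\]

(iii) Here $\est=(\beta+xe)/\sqrt{1+x^2}$ with $x:=\sigma\hat S_\vfi(k)/\hat S_{\vfi g}(k)$. On $\Omega_n$, one has $x\asymp r_{n,k}$ and $x\le\sigma/\inf_{y\ge y_0}g(y)$. Thus $\|\est-\beta\|\ge x/\sqrt{1+x^2}\asymp r_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
(i) On $\Omega_n$, \eqref{hyp:bs} and \eqref{eq:type} give
\[
\E\Big(\Big\|\sum_{i\le K(k)}\vfi(Y_{(i)})R_N\eps_{(i)}\Big\|\ \Big|\ \Y\Big)\le\hat S_{\vfi b}(k)+2\hat S_{(\vfi s)^q}(k)^{1/q}.
\]
Markov's inequality and Lemmas~\ref{lem:norm} and~\ref{lem:order} yield the claim, uniformly over $\cP_N(b,s)$.

(ii) The distribution of $\est$ given $\Y$ depends on the ordered responses only. By \eqref{eq:renyi} and dominated convergence, it is enough to prove the result for almost every fixed sequence $(\Gamma_i)$. Then $Y_{(k)}\to+\infty$ and $\est=(\beta+D_n)/\|\beta+D_n\|$, where
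\[
D_n:=R_N\beta-\beta+\frac{B_{n,k}M_n+V_{n,k}M_n'}{\sum_ix_{n,i}(\vfi g)},
\]
\[
M_n:=\sum_ix_{n,i}(\vfi b)\,\frac{\mu_N(Y_{(i)})}{b(Y_{(i)})},\qquad M_n':=\sum_ic_{n,i}\,\xi_{n,i},\qquad c_{n,i}:=x_{n,i}(\vfi^2s^2)^{1/2},
\]
and the $\xi_{n,i}$, $i\le K(k)$, are independent with distributions $Q_{N,Y_{(i)}}$. By Lemma~\ref{lem:weights} and \eqref{hyp:stab}, the denominator tends to $W_{(\tau+\kappa)\gamma}>0$ and $M_n\to W_{(\tau+\kappa_b)\gamma}\,\mu$.

By \eqref{hyp:stab} again, one can construct independent pairs $(\xi_{n,i},\xi_i)$ with $\xi_i\sim Q$ and $\max_i\E\|\xi_{n,i}-\xi_i\|^2\to0$. The differences are independent and centered, and $\sum_ic_{n,i}^2$ is bounded. Hence $\E\|M_n'-M_n''\|^2\to0$, where $M_n'':=\sum_ic_{n,i}\xi_i$.

Let $x:=(\tau+\kappa_s)\gamma$. If $x>1/2$, Lemma~\ref{lem:weights}(b) and the inequality $(\sqrt u-\sqrt v)^2\le|u-v|$ show that $(c_{n,i})_i\to(\Gamma_i^{-x}/\sqrt{\zeta(2x)})_i$ in $\ell^2$. Thus $M_n''$ converges in distribution to $Z_x$. If $x\le1/2$, then $\sum_ic_{n,i}^2\to1$ and $\max_ic_{n,i}\to0$. Let $P_m$ be the projection onto the first $m$ vectors of an orthonormal basis. Lindeberg's theorem gives $P_mM_n''\to P_mG$ in distribution. Moreover, $\E\|M_n''-P_mM_n''\|^2\le C\,\E\|\xi_1-P_m\xi_1\|^2$, which tends to $0$ as $m\to+\infty$. So $M_n''\to G=Z_x$ in distribution.

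Consequently, $D_n/(B_{n,k}+V_{n,k})$ converges in distribution to the stated limit with $\Pi$ omitted. The map $u\mapsto u/\|u\|$ has derivative $\Pi$ at $\beta$, and the delta method concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dep}(i) and (ii)]
A union bound gives $\p(Y_{(1)}>MU(n))\le n\bar F(MU(n))\to M^{-1/\gamma}$. In view of \eqref{hyp:max}, it suffices to work, for fixed $M$, on the event where $Y_{(k)}\ge y_0$ and $U(n)/M\le Y_{(1)}\le MU(n)$. Apply Lemma~\ref{lem:norm} with $w_i=\vfi(Y_i)1_{\{Y_i\ge Y_{(k)}\}}$. On this event, the denominator in \eqref{eq:basic} is at least $(\vfi g)(Y_{(1)})\asymp(\vfi g)(u_1)$. The numerator on the right-hand side is at most
\[
\Sigma:=\sum_{i=1}^n\vfi(Y_i)\|R_N\eps_i\|1_{\{y_0\le Y_i\le MU(n)\}},
\]
whose mean depends on the marginal distribution only. Under \eqref{hyp:noise}, Lemma~\ref{lem:det}(c) gives $\E(\Sigma)\lesssim\vfi(u_1)$. Under \eqref{hyp:uncond}, H\"older's inequality and Lemma~\ref{lem:det}(c) applied to $\vfi^{q'}$ give $\E(\Sigma)\lesssim n\,(\vfi(u_1)^{q'}/n)^{1/q'}=n^{1/q}\vfi(u_1)$. Markov's inequality concludes.
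\end{proof}

\subsection{Minimax bounds}\label{sub:minimax}

The two-point method is used in the following form. Suppose that the samples of two configurations, with indices $\beta_+$ and $\beta_-$, can be coupled so as to coincide with probability at least $x$. By the triangle inequality, any estimator then has an error of at least $\|\beta_+-\beta_-\|/2$ with probability at least $x/2$ in one of them. Except for the grid term, the two indices are
\begin{equation}\label{eq:pair}
\beta_\pm:=\sqrt{1-\delta^2/8}\pm\delta e,\qquad e(t):=\tfrac12\cos(\pi t),\qquad0<\delta\le1 .
\end{equation}
They have norm one and satisfy \eqref{hyp:holder} if $\delta\le L/2$. Moreover, $\|\beta_+-\beta_-\|/2=\delta/\sqrt8>\delta/3$ and $\|R_Ne\|\le1/2$.

\begin{proof}[Proof of Theorem~\ref{th:general}]
Write $\omega:=\omega_\delta$. Since $q'(q-1)=q$, the definition of $\omega$ gives
\begin{equation}\label{eq:omega}
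\omega^{q-1}s^q\le(\delta g)^q,\quad\text{with equality where }0<\omega<1 .
\end{equation}

(i) Given $Y$, let $Z$ be a Bernoulli variable with parameter $\omega(Y)$. With $0/0:=0$, attach to $\beta_\pm$ the noise
\[
\eps_\pm:=\pm\,\delta g(Y)\big(Z/\omega(Y)-1\big)e .
\]
Let $Y\ge y_0$. If $\omega(Y)=0$, the noise is a function of $Y$ and $\|R_N\eps_\pm\|\le\delta g(Y)\le b(Y)$. If $\omega(Y)=1$, it vanishes. Otherwise it is conditionally centered and, by \eqref{eq:omega},
\[
\E\big(\|R_N\eps_\pm\|^q\mid Y\big)\le(\delta g(Y)/2)^q\big(\omega(Y)^{1-q}+1\big)\le s(Y)^q .
\]
Both configurations thus lie in $\cP_N(b,s)$. They produce the same $X$ when $Z=0$, so the samples coincide with probability at least $(1-\Lambda(\delta))^n$.

(ii) The grid points cut $[0,1]$ into at most $N+1$ intervals. On such an interval $[t_*,t_*+l]$, set $\psi(t):=l^\alpha\sin(2\pi(t-t_*)/l)$. Then $\psi$ vanishes on the grid, has integral zero and satisfies $|\psi(t)-\psi(t')|\le4\pi|t-t'|^\alpha$. By convexity,
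\[
1\ge\|\psi\|^2=\tfrac12\sum l^{2\alpha+1}\ge\tfrac12(N+1)^{-2\alpha}.
\]
With $c:=4c_L\le1$, the unit vectors $(1\pm c\psi)/(1+c^2\|\psi\|^2)^{1/2}$ satisfy \eqref{hyp:holder} and agree on the grid. Their distance is at least $\sqrt2\,c\|\psi\|\ge2c_LN^{-\alpha}$. For $\eps=0$, they generate the same data.

(iii) Go through $i=1,\dots,n$ and close a block as soon as the sum of the $\omega(Y_i)$ in it reaches $1$. This yields $m$ disjoint $\Y$-measurable blocks $I$, each with mass $\omega_I:=\sum_{i\in I}\omega(Y_i)\in[1,2)$. The remaining indices have mass less than $1$, so $2m+1>\sum_{i\le n}\omega(Y_i)$. Let $w_i:=\omega(Y_i)/g(Y_i)$, with $0/0:=0$, and let $T_I$ be the normalization of $\sum_{i\in I}w_i\tilde X_i$.

By the definition of $\omega$ and by \eqref{eq:omega}, $w_ib(Y_i)\le\delta\omega(Y_i)$ and $(w_is(Y_i))^q\le\delta^q\omega(Y_i)$. Hence \eqref{eq:type} gives
\[
\E\Big(\omega_I^{-1}\Big\|\sum_{i\in I}w_iR_N\eps_i\Big\|\ \Big|\ \Y\Big)\le\delta+2\delta\,\omega_I^{1/q-1}\le3\delta .
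\]
Call $T_I$ good if $\|T_I-\beta\|\le r:=96\delta+2L(c_0/N)^\alpha$. Given $\Y$, the $T_I$ are independent, and each is good with probability at least $15/16$ by Lemma~\ref{lem:norm} and Markov's inequality. So more than half of them are good, except with conditional probability at most $2^m16^{-m/2}=2^{-m}$.

Among the closed balls centered at some $T_I$ and containing more than half of the $m$ estimates, take a smallest one and let $T$ be its center. If $m=0$, let $T$ be arbitrary. When more than half of the estimates are good, this ball has radius at most $2r$ and contains a good estimate, so that $\|T-\beta\|\le3r$. Finally, $2^{-x/2}\le1-x/4$ on $[0,1]$, whence
\[
\p(\|T-\beta\|>3r)\le\E(2^{-m})\le\sqrt2\,\big(\E\,2^{-\omega(Y)/2}\big)^n\le\sqrt2\,(1-\Lambda(\delta)/4)^n .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}]
Since $\kappa>0$, $\sup_{[y_0,y]}g\sim g(y)$ as $y\to+\infty$ \citep[Theorem~1.5.3]{BGT}.

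\emph{Part (i).} The class $\cP_N(\sigma,0)$ does not depend on $q$ and is contained in $\cP_N$. For this class and $\delta:=\sigma/\sup_{[y_0,U(n)]}g\sim\sigma a_n$, one has $\Lambda(\delta)\le\bar F(U(n))\le1/n$. As $(1-1/n)^n\ge1/4$ for $n\ge2$, Theorem~\ref{th:general}(i) and (ii) give the claim.

\emph{Upper bounds in (ii) and (iii).} Let $i$ be a $\Y$-measurable index. Lemma~\ref{lem:norm}, Minkowski's inequality and $d\le1$ give
\begin{equation}\label{eq:single}
\E\big(d(\tilde X_i/\|\tilde X_i\|,\beta)^q\mid\Y\big)^{1/q}\le L(c_0/N)^\alpha+\theta(Y_i).
\end{equation}
This yields the upper bound in (ii). Put $\Theta_n:=\min_i\theta(Y_i)$. By \eqref{eq:renyi} and the equivalence above, both $\theta(Y_{(1)})/(\sigma a_n)$ and $\Theta_n/(\sigma a_n)$ converge in distribution to $\Gamma_1^{\kappa\gamma}$. Write $Y_{(1)}=U(1/V)$, where $V$ is the minimum of $n$ uniform variables, so that $\p(nV>x)\le e^{-x}$. Potter's bounds for $\theta\circ U\in\RV_{-\kappa\gamma}$ give $\theta(Y_{(1)})/a_n\le C(1+nV)^{2\kappa\gamma}$. By uniform integrability,
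\[
\E\big(\theta(Y_{(1)})^q\big)\sim(\sigma a_n)^q\,\E(\Gamma_1^{q\kappa\gamma})=\Gamma(1+q\kappa\gamma)(\sigma a_n)^q .
\]
Together with \eqref{eq:single} and Minkowski's inequality, this is the upper bound in (iii).

\emph{A least favorable prior.} The index is built from orthogonal random layers, and the noise erases as many layers as \eqref{hyp:noise} permits. Fix $\eta\in(0,1)$, $A\in(0,1]$ and integers $J\ge1$ and $D>4/\eta^2$. Label the orthonormal functions $\sqrt2\cos(\pi mt)$, $1\le m\le JD$, as $e_{j,l}$ with $j\le J$ and $l\le D$. Draw $z_j$ uniformly from $\{e_{j,1},\dots,e_{j,D}\}$, independently for different $j$ and independently of the responses. Set
\[
v_\ell:=\frac AJ\sum_{j=1}^\ell\sqrt{2j-1}\,z_j,\qquad\text{so that}\quad\|v_\ell\|=\frac{A\ell}J,\qquad0\le\ell\le J .
\]
For each value of $(z_j)$, define a configuration by
\[
\beta:=\sqrt{1-A^2}+v_J,\qquad\eps:=-g(Y)\,v_{\ell(Y)},\qquad\ell(y):=\big\lfloor J\min\{1,(1-\eta)\theta(y)/A\}\big\rfloor .
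\]
Then $\|\beta\|=1$, and $\|\eps\|\le(1-\eta)\sigma$ on $\{Y\ge y_0\}$. These configurations therefore lie in $\cP_\infty$. Any $v$ in the span of the $e_{j,l}$ has Lipschitz constant at most $C_{J,D}\|v\|$, so $\|R_Nv\|\le(1+c_0C_{J,D}/N)\|v\|$. They thus also lie in $\cP_N$ if
\begin{equation}\label{eq:member}
C_{J,D}\,A\le L\quad\text{and}\quad c_0C_{J,D}/N\le\eta .
\end{equation}

Let $\ell^*:=\min_i\ell(Y_i)$ and $v:=v_{\ell^*}$. Since $X_i=g(Y_i)(\beta-v_{\ell(Y_i)})$, the data do not involve $z_1,\dots,z_{\ell^*}$. Condition on $\Y$ and on $(z_j)_{j>\ell^*}$, and suppose that $\ell^*\ge1$. Any estimator $T$ is then fixed, while $z_1,\dots,z_{\ell^*}$ are still independent and uniform. Let $P$ be the projection onto the span of $\{e_{j,l}:j\le\ell^*,\,l\le D\}$, so that $P\beta=v$. If $\|PT\|\ge2\|v\|$, then
\[
d(T,\beta)=\|T-\langle T,\beta\rangle\beta\|\ge\|PT\|-\|v\|\ge\|v\| .
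\]
If $\|PT\|<2\|v\|$, take the inner product of $\beta-\langle\beta,T\rangle T$ with $v/\|v\|$ and use the Cauchy--Schwarz inequality:
\[
d(T,\beta)=\|\beta-\langle\beta,T\rangle T\|\ge\|v\|-\frac{|\langle T,v\rangle|}{\|v\|}\ge\|v\|-\Big(\sum_{j\le\ell^*}\langle T,z_j\rangle^2\Big)^{1/2}.
\]
The last sum has conditional mean $\|PT\|^2/D\le4\|v\|^2/D$. In both cases, $d(T,\beta)\ge(1-\eta)\|v\|$ with conditional probability at least $1-4/(D\eta^2)$, and this is trivially true when $\ell^*=0$. Moreover, $\|v\|\ge\min\{A,(1-\eta)\Theta_n\}-A/J$. A maximal risk dominates an average risk, so
\begin{equation}\label{eq:bayes}
\mathcal R_{n,N}\ge(1-\eta)^q\Big(1-\frac4{D\eta^2}\Big)\,\E\Big[\big(\min\{A,(1-\eta)\Theta_n\}-A/J\big)_+^q\Big]
\end{equation}
whenever $N=\infty$ or \eqref{eq:member} holds.

\emph{Lower bounds in (ii) and (iii).} For (ii), take $A=1$ in \eqref{eq:bayes}, let $D,J\to+\infty$ and then $\eta\to0$. For (iii), take $A=M\sigma a_n$ with $M$ fixed. Since $a_n\to0$ and $N\to+\infty$, \eqref{eq:member} holds for large $n$. Therefore
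\[
\liminf_{n\to+\infty}\frac{\mathcal R_{n,N}}{(\sigma a_n)^q}\ge(1-\eta)^q\Big(1-\frac4{D\eta^2}\Big)\,\E\Big[\big(\min\{M,(1-\eta)\Gamma_1^{\kappa\gamma}\}-M/J\big)_+^q\Big].
\]
Let $D,J\to+\infty$, then $\eta\to0$ and $M\to+\infty$. The right-hand side tends to $\Gamma(1+q\kappa\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fepls}]
Put $h:=(g/s)^{q'}$. For the stated $\vfi$, one has $\vfi g=(\vfi s)^q=h$, so $V_{n,k}=S_h(k)^{-1/q'}$. Besides, $B_{n,k}$ is a weighted mean of the $(b/g)(u_i)$, $i\le k$, hence $B_{n,k}\lesssim(b/g)(u_k)$ by \eqref{eq:potter}. The upper bound follows from Theorem~\ref{th:limit}(i), whose proof is uniform over the class.

For the lower bound, note that $\rho_n$ is bounded and let $\delta:=c\rho_n$ with $c>0$ small. Let $k$ be the largest $i\le pn$ with $(b/g)(u_i)\le\rho_n/2$, and set $k:=0$, $S_h(0):=0$ if there is none. By the definition of $\rho_n$, $S_h(k)\le(2/\rho_n)^{q'}$. For $v\in[1/n,1)$, put $i:=\lfloor nv\rfloor\wedge\lfloor pn\rfloor$, so that $i\asymp nv$. If $\omega_\delta(U(1/v))>0$, then \eqref{eq:potter} gives
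\[
(b/g)(u_i)\le C\delta\qquad\text{and}\qquad\omega_\delta(U(1/v))\le C\delta^{q'}h(u_i).
\]
For small $c$, the first inequality forces $i\le k$. Each $i<\lfloor pn\rfloor$ corresponds to a set of $v$ of measure $1/n$. The value $i=\lfloor pn\rfloor$ contributes only if $k=\lfloor pn\rfloor$, and then $nh(u_k)\lesssim S_h(k)$ by Lemma~\ref{lem:det}(a). Integrating in $v$, with $\omega_\delta\le1$ for $v<1/n$, gives
\[
n\Lambda(\delta)\le1+C\delta^{q'}S_h(k)\le1+C(2c)^{q'}\le2
\]
for small $c$. Theorem~\ref{th:general}(i) and (ii) conclude.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adapt}]
For $\delta\le1$, $\Lambda(\delta)$ equals $\delta$ in the first class and $\delta^2$ in the second. The two rates follow from Theorem~\ref{th:general}. Now take \eqref{eq:pair} with $\delta:=n^{-1/3}$ and put $\Delta:=\beta_+-\beta_-$, so that $\|\Delta\|\le\delta$. Let $Z$ be a Bernoulli variable with parameter $\delta^2$, independent of $Y$. Attach to $\beta_+$ and $\beta_-$ the respective noises
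\[
\eps_+:=-Y\Delta\,1_{\{Y\le1/\delta\}},\qquad\eps_-:=Y(1-Z/\delta^2)\Delta\,1_{\{Y>1/\delta\}} .
\]
The first configuration lies in $\cP_\infty(1,0)$ and the second in $\cP_\infty(0,g)$. They give the same $X$ unless $Y>1/\delta$ and $Z=1$, an event of probability $\delta^3=1/n$. The samples thus coincide with probability at least $1/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dep}(iii)]
Let $q\kappa\gamma>1$ and $\delta:=c\,n^{1/q}a_n$, which tends to $0$. Attach to \eqref{eq:pair} the noises $\mp\delta g(Y)e\,1_{\{Y\le U(n)\}}$. By Lemma~\ref{lem:det}(c) applied to $g^q$, they satisfy \eqref{hyp:uncond} for small $c$. The samples coincide on $\{Y_{(1)}\le U(n)\}$, which has probability at least $1/4$. The grid term follows from Theorem~\ref{th:general}(ii) with $b=s=0$.

If $q\kappa\gamma<1$, then $\E(g(Y)^q1_{\{Y\ge y_0\}})<+\infty$ by \eqref{eq:potter}. For a small fixed $\delta$, the noises $\mp\delta g(Y)e$ satisfy \eqref{hyp:uncond}, and the two indices give the same distribution of $(X,Y)$.
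\end{proof}

\end{document}
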